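# Pythagoras' theorem on two sheets: a short proof

Claude

*Autonomous unpublished manuscript*

## Introduction

In the noncommutative description of particle physics, space-time has an internal discrete direction. The simplest picture is that of two copies of a manifold facing each other. No curve leads from one copy to the other. They are nevertheless a finite distance apart, because Connes' distance [2] is measured with observables rather than paths. The main metric theorem of Martinetti's thesis [5, Th. 3.7], published with Wulkenhaar in [8, Th. 4], says that the discrete direction is orthogonal to the manifold: distances between the sheets obey Pythagoras' theorem.

The reason can be seen on the real line. An observable is a pair of functions $(f_1,f_2)$, one on each sheet. For a constant $m$ read off the Dirac operator, the condition on the norm forces

$$f_j'^{\,2}+m^2(f_1-f_2)^2\le 1,\qquad j=1,2 .$$

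The wider the gap between the two functions, the flatter they both are. To compare $f_1(0)$ with $f_2(L)$, *change sheets at the point of $[0,L]$ where the gap is smallest*. If this gap is $k$, the change costs $k$, and both slopes are at most $\sqrt{1-m^2k^2}$ on the whole segment. Therefore

$$|f_1(0)-f_2(L)|\le k+L\sqrt{1-m^2k^2}\le\sqrt{L^2+m^{-2}},$$

and two suitable parallel straight lines give equality. We show that this remark proves the theorem in full generality.

The proof in [5, 8] first projects the internal geometry onto a two-point space. It then interpolates between the sheets, identifies the distance with that of a five-dimensional spin manifold, and integrates the geodesic equations there. The two legs of the triangle come from a separate theorem on products. D'Andrea and Martinetti [4] later gave a short proof of the lower bound for all products of unital spectral triples. Their general upper bound, however, loses a factor $\sqrt2$. The equality was extended to translated states of the Moyal plane in [7], and to states joined by generalized geodesics in [3]. A survey is given in [6].

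We keep two ingredients from these works. The inequality on the slopes is in [5, 8]. The lower bound uses the test elements of [5, 8], handled by anticommutation and Cauchy–Schwarz as in [4, Lem. 7 and 8]. Our contribution is the crossing at the smallest gap, together with the observation that one operator identity serves for both bounds. This removes the projected triple, the product theorem, the interpolation, the fifth dimension and the geodesic equations.

Section 1 recalls the definitions. Section 2 contains the proof, which consists of one lemma and the argument above. Section 3 treats the variant of the theorem for a non-constant Higgs field [5, Th. 3.7′]. Its upper bound follows in the same way, but the equality stated there is false, and we give a counterexample.

Algebras are unital, real or complex, and the symbol of the representation is omitted.

## 1. States and distance

### 1.1 The distance formula

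For a spectral triple $(\mathcal A,\mathcal H,D)$, the distance between two states is

$$d(\tau,\tau')\doteq\sup_{a\in\mathcal A}\big\{\,|\tau(a)-\tau'(a)|\;:\;\|[D,a]\|\le1\,\big\}.$$

We may restrict to selfadjoint $a$. Indeed, multiply $a$ by a scalar of modulus one so that $\tau(a)-\tau'(a)\ge0$, and replace it by $\frac12(a+a^*)$. This keeps the difference and does not increase the norm of the commutator. We call $a$ *admissible* when $a=a^*$ and $\|[D,a]\|\le1$.

### 1.2 Spin manifold

Let $M$ be a compact connected Riemannian spin manifold of even dimension (four in [5]), with Dirac operator $D_E$, chirality $\Gamma$ and Clifford action $c$. For a smooth function $f$ one has $[D_E,f]=-ic(df)$. For a real covector $\xi$, the operators $c(\xi)$ and $\Gamma$ are selfadjoint, and

$$c(\xi)^2=|\xi|^2,\qquad \Gamma^2=1,\qquad \Gamma c(\xi)=-c(\xi)\Gamma. \tag{1}$$

The geodesic distance satisfies the classical formula

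$$L(x,y)=\sup\big\{\,u(x)-u(y)\;:\;u\in C^\infty(M,\mathbb R),\ |du|\le1\,\big\}. \tag{2}$$

One inequality comes from integrating $du$ along a shortest path. For the other, recall that for every $1$-Lipschitz function $v$ and every $\varepsilon>0$ there is a smooth $w$ with $|w-v|\le\varepsilon$ and $|dw|\le1+\varepsilon$ [1]. Take $v=L(\cdot,y)$ and $u=w/(1+\varepsilon)$.

### 1.3 Pure state and support

Let $\omega$ be a normal state of a $W^*$-algebra $\mathcal A_I$. Its *support* is the projector $s$ such that the left kernel $\mathcal L\doteq\{b:\omega(b^*b)=0\}$ equals $\mathcal A_I(1-s)$ [10, Def. 1.14.2]. A pure state of a $C^*$-algebra has kernel $\mathcal L+\mathcal L^*$ [9, Th. 5.3.4]. So if $\omega$ is pure, then $s(\ker\omega)s=0$. Applied to $b-\omega(b)1$, this gives

$$s\,b\,s=\omega(b)\,s\qquad\text{for all } b\in\mathcal A_I. \tag{3}$$

For a real algebra, the existence of a nonzero projector satisfying (3) is what [5] takes as the definition of a normal state. We use only (3), so the real and complex cases are treated together.

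**Definition 1.1.** Two normal states with supports $s_1,s_2$ are *in direct sum* when $s_1\mathcal A_Is_2=0$.

In particular $s_1s_2=0$, so $e\doteq s_1+s_2$ is a projector.

## 2. Continuum times discrete

### 2.1 Product of geometries

Let $(\mathcal A_I,\mathcal H_I,D_I)$ be an internal spectral triple. It need not be finite-dimensional, and $D_I$ may be unbounded. Its product with the manifold is

$$\mathcal A=C^\infty(M)\otimes\mathcal A_I,\qquad \mathcal H=L_2(M,S)\otimes\mathcal H_I,\qquad D=D_E\otimes1+\Gamma\otimes D_I .$$

A commutator $[D,a]$ acts by a continuous field of bounded operators on the fibres $S_p\otimes\mathcal H_I$. Its norm is the supremum of the norms on the fibres.

Fix two pure normal states $\omega_1,\omega_2$ of $\mathcal A_I$, in direct sum and such that $[D_I,e]=0$. For $x\in M$, write $x_j$ for the product of the evaluation at $x$ (its real part in the real case) with $\omega_j$. A selfadjoint element $a=\sum_i g_i\otimes b_i$ defines two smooth real functions and their *gap*,

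$$f_j\doteq\sum_i\omega_j(b_i)\,g_i,\qquad h\doteq f_1-f_2 .$$

Then $x_j(a)=f_j(x)$, and (3) together with Definition 1.1 gives

$$eae=f_1\otimes s_1+f_2\otimes s_2. \tag{4}$$

The internal Dirac operator will enter only through the bounded skew-adjoint operator

$$C\doteq[D_I,s_1]=-[D_I,s_2].$$

Since $D_I$ commutes with $e$, we have $C=eD_Is_1-s_1D_Ie=N-N^*$, where $N\doteq s_2D_Is_1$. Thus $C$ consists of two off-diagonal blocks of the same norm, and

$$m\doteq\|C\|=\|Cs_1\|=\|Cs_2\|. \tag{5}$$

### 2.2 Condition on the norm

**Lemma 2.1.** *Assume $m>0$.*

1. *If $a$ is admissible, then $|df_j|^2+m^2h^2\le1$ everywhere, for $j=1,2$.*
2. *If a smooth real function $u$ and a real constant $k$ satisfy $|du|^2+m^2k^2\le1$ everywhere, then $a=(u+k)\otimes s_1+u\otimes s_2$ is admissible.*

*Proof.* For a real covector $\xi$ and $k\in\mathbb R$, put

$$X(\xi,k)\doteq-ic(\xi)\otimes1+k\,\Gamma\otimes C .$$

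By (1) the two terms are skew-adjoint and anticommute, so

$$X^*X=|\xi|^2+k^2\,(1\otimes C^*C).$$

By (5), the operators $X$, $Xs_1$ and $Xs_2$ therefore all have norm $\sqrt{|\xi|^2+m^2k^2}$.

Since $e$ commutes with $D$, equation (4) yields

$$e[D,a]e=[D,eae]=-ic(df_1)\otimes s_1-ic(df_2)\otimes s_2+h\,\Gamma\otimes C .$$

Multiplying on the right by $s_j$ gives $e[D,a]s_j=X(df_j,h)s_j$, which proves 1. In case 2 we have $a=eae$, and the same formula reads $[D,a]=X(du,k)e$, which has norm at most $1$. ∎

### 2.3 Crossed distance

**Theorem 2.2** ([5, Th. 3.7], [8, Th. 4]). *Let $\omega_1,\omega_2$ be pure normal states of $\mathcal A_I$ in direct sum, whose supports satisfy $[D_I,s_1+s_2]=0$. Then for all $x,y\in M$,*

$$d(x_1,y_2)^2=d(x_1,y_1)^2+d(y_1,y_2)^2 .$$

*If $m>0$, then $d(x_1,y_1)=L(x,y)$ and $d(y_1,y_2)=1/m$. If $m=0$, both sides are infinite.*

*Proof.* If $m=0$, then $a=k\otimes s_1$ is admissible for every $k\in\mathbb R$, with $f_1=k$ and $f_2=0$. Hence $d(x_1,y_2)=d(y_1,y_2)=+\infty$. Assume from now on that $m>0$, and write $L\doteq L(x,y)$.

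Let $a$ be admissible. On a shortest path from $x$ to $y$, choose a point $z$ where $|h|$ is smallest, and put $k\doteq|h(z)|$. By the first part of the lemma, $k\le1/m$ and $|df_j|\le\sqrt{1-m^2k^2}$ along the whole path, for both values of $j$. Since $L(x,z)+L(z,y)=L$,

$$|f_1(x)-f_2(y)|\le|f_1(x)-f_1(z)|+k+|f_2(z)-f_2(y)|\le k+L\sqrt{1-m^2k^2}. \tag{6}$$

Conversely, fix $k\in[0,1/m]$. The second part of the lemma gives $d(x_1,y_2)\ge k+u(x)-u(y)$ whenever $|du|\le\sqrt{1-m^2k^2}$. By (2), the supremum over such $u$ is the right-hand side of (6). Therefore

$$d(x_1,y_2)=\max_{0\le k\le1/m}\Big(k+L\sqrt{1-m^2k^2}\Big)=\sqrt{L^2+m^{-2}},$$

because the quantity maximized is the scalar product of $(1/m,L)$ with an arbitrary unit vector of the first quadrant.

Taking $x=y$ gives $d(y_1,y_2)=1/m$. Finally, every admissible element has $|df_1|\le1$, and the second part of the lemma with $k=0$ shows that every such $f_1$ occurs. So $d(x_1,y_1)=L$ by (2). ∎

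The number $\sqrt{L^2+m^{-2}}$ is the distance from $(0,x)$ to $(1,y)$ in the cylinder $[0,1]\times M$ with line element $m^{-2}dt^2+ds^2$. The Kaluza–Klein picture of [5, 8] is thus recovered as a consequence.

### 2.4 Examples

For the two-sheet model, $\mathcal A_I=\mathbb C^2$ and $e=1$, so the hypotheses hold for every $D_I$. The constant $m$ is the norm of its off-diagonal block.

For the standard model as described in [5], without fluctuation, take the algebra of smooth functions with values in $\mathbb H\oplus\mathbb C\oplus M_3(\mathbb C)$. Let $s_1,s_2$ be the units of $\mathbb H$ and $\mathbb C$, and let $\omega_1,\omega_2$ be the real parts. Identity (3) holds for selfadjoint $b$, which is all that (4) requires. The projector $1-e$ selects the antiquarks and commutes with $D_I$. The block $N$ is the adjoint of the mass matrix, so $m$ is the mass of the top quark.

## 3. Scalar fluctuation

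A scalar fluctuation replaces $D_I$ by $D_H(p)\doteq D_I+H(p)$, where $H$ is a smooth field of selfadjoint internal one-forms, that is, of sums $\sum_i b_i[D_I,b_i']$. Assume that $[D_H(p),e]=0$ at every $p$, and that $m(p)\doteq\|[D_H(p),s_1]\|$ never vanishes. The proof of Lemma 2.1 works fibre by fibre, so the lemma remains true with this function $m$.

Let $L'$ be the geodesic distance on $[0,1]\times M$ for the line element $m(p)^{-2}dt^2+ds^2$. It is stated in [5, Th. 3.7′] that $d(x_1,y_2)=L'((0,x),(1,y))$. Only one inequality holds in general.

### 3.1 Upper bound

**Proposition 3.1.** *For all $x,y\in M$, one has $d(x_1,y_2)\le L'((0,x),(1,y))$.*

*Proof.* Let $a$ be admissible, let $(t,\gamma)$ be a piecewise smooth path from $(0,x)$ to $(1,y)$, and let $k$ be the minimum of $|h|$ on $\gamma$. Change sheets where this minimum is reached, as in (6). Using $\int\dot t=1$ and then Cauchy–Schwarz,

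$$|f_1(x)-f_2(y)|\le\int\Big(k\,\dot t+\sqrt{1-m^2k^2}\,|\dot\gamma|\Big)\le\int\sqrt{m^{-2}\,\dot t^{\,2}+|\dot\gamma|^2}.$$

The last integral is the length of the path. ∎

### 3.2 A counterexample

Let $M$ be the unit sphere $S^4$, and let $x,z$ be two points with $L(x,z)=3/5$. Choose a smooth function $\mu\ge1$ that equals $1$ on the ball $B$ of centre $x$ and radius $1/2$, and has $\mu(z)=4$. Take any internal geometry as in Section 2.1 with $\|N\|=1$, and set

$$H\doteq(\mu-1)(s_2-s_1)[D_I,s_1]=(\mu-1)(N+N^*).$$

This field of one-forms is selfadjoint and commutes with $e$. It replaces $N$ by $\mu N$, so $m=\mu$.

**Proposition 3.2.** *In this geometry, $d(x_1,x_2)\le\sin(3/2)<1=L'((0,x),(1,x))$.*

*Proof.* Consider a path from $(0,x)$ to $(1,x)$. If it stays over $B$, its length is at least $\int|\dot t|\ge1$. Otherwise its projection leaves $B$ and comes back, so it has length at least $\frac12+\frac12$. The vertical segment has length $1$. Hence $L'((0,x),(1,x))=1$.

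To bound $d$ it suffices, by scaling, to consider selfadjoint $a$ with $\|[D,a]\|<1$. The lemma then gives

$$|h|<1,\qquad |h(z)|\le\tfrac14,\qquad |dh|\le|df_1|+|df_2|\le2\sqrt{1-h^2}.$$

So $\arcsin h$ is smooth and $2$-Lipschitz, and

$$|\arcsin h(x)|\le\arcsin\tfrac14+\tfrac65<\tfrac32<\tfrac\pi2 .$$

Since $x_1(a)-x_2(a)=h(x)$, the result follows. ∎

The example also contradicts the formula $d(x_1,x_2)=1/m(x)$, which would follow from [5, Th. 3.2′].

The step that fails in the proof of [5, Th. 3.7′] is the choice of a test element whose constant gap $K$ is read off one geodesic of the cylinder. Such an element can be admissible only if $|K|\,m\le1$ on all of $M$. Here $K=1$ while $m(z)=4$.

## Conclusion

Pythagoras' theorem on two sheets rests on two facts. The chirality anticommutes with the Clifford action, which ties the slopes of an observable to its gap. A varying gap then separates two points no better than the constant gap equal to its minimum along a shortest path.

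When the Higgs field varies, that constant gap may be forbidden far from the path. The Kaluza–Klein metric still bounds the distance from above, but need not compute it. We have not determined the exact distance in that case.

---

**Summary:** We give a short proof of the Martinetti–Wulkenhaar Pythagoras theorem for the product of a spin manifold by an internal geometry, under the original hypotheses. It uses one operator identity and a change of sheets at the point where the two components of an observable are closest. For a non-constant scalar fluctuation, the same argument bounds the distance by the Kaluza–Klein distance, and an example shows that this bound can be strict.

**Keywords:** noncommutative geometry, spectral distance, Pythagoras' theorem, two-sheet model, Higgs field.
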